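# Position Measurement of Tunneling Atoms Far Below the Diffraction Limit with Polynomially Many Photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that tunneling makes the diffraction-unlimited position measurement of a lattice gas exponentially cheaper. For a frozen lattice in $D$ dimensions, any measurement of the collected light needs $\exp(c\sigma^D)$ photons per atom, where $\sigma$ is the optical resolution in lattice units. If the atoms tunnel briefly between flashes of the same probe, seen through the same lens, a number polynomial in $\sigma$ suffices. Both the initial and the final occupations are recovered, and no atom is removed. The result holds for interacting fermions and bosons in any quantum state. For fermions the photon number is independent of the lattice size, and the computing time is linear in it.

---

Quantum gas microscopes normally rely on a lens that nearly resolves the lattice [1]. Ashida and Ueda showed that this is unnecessary in principle [2]. Dispersively scattered photons collapse the gas into a Fock state, and Bayesian updating identifies that state even when the images of neighboring sites overlap. Their simulations of two atoms on five sites also found an almost exponential growth of the photon number with the resolution parameter. They noted that the computing cost grows exponentially with system size, and they neglected tunneling.

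Reconstruction from static images has since been refined [3–6]. For example, fidelities above 96% have been reached with a resolution of 2.2 lattice constants [5]. In this line of work, hopping is a source of error. Finer resolution has been obtained or proposed by adding other resources: a nonlinear optical response [7], a cavity [8], or matter-wave magnification [9]. We know of no earlier polynomial guarantee for a dense gas imaged by linear scattering of a fixed plane wave.

In this Letter we prove such a guarantee by restoring the tunneling term. A dense configuration is exponentially hard to read from a blurred image, but the *difference* of two images taken a short time apart contains only a few hops. These can be located at polynomial cost. The mean current across a bond then gives the difference of the two occupations, and one coarse image fixes the remaining constant.

Locating sparse events from frame differences is an idea from bleaching-assisted microscopy [10] and ultrasound imaging [11]. Here the events are not given in advance, because coherent tunneling and blurred images need not produce a classical trajectory. Establishing one is the main step of our proof. Earlier studies of monitored lattice gases treated site-resolved snapshots [12], the inference of a global charge from site-resolved data [13], and a low-resolution limit in which only the center of mass is recorded [14].

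*Model.—* We take a rectangular lattice of $N_{\rm L}$ sites in $D=1$ or $2$ dimensions and set $\hbar$ and the lattice constant to one. The Hamiltonian is

$$
H=-J\sum_{\langle xy\rangle}(h_{xy}+h_{yx})+V,\qquad h_{xy}=\sum_\mu b^\dagger_{y\mu}b_{x\mu}. \tag{1}
$$

The atoms are fermions or bosons with any number of components $\mu$, or single-component hard-core bosons. The term $V$ is any operator that commutes with all the site occupations $n_x$. It may contain traps, disorder and long-range interactions, and the observer need not know it. We choose $q\ge1$ such that

$$
n_x\le q,\qquad \|h_{xy}\|\le q,\qquad \|[V,h_{xy}]\|\le q^2J. \tag{2}
$$

For fermions and hard-core bosons with bounded local energies, $q$ does not depend on the system size. For $N$ ordinary bosons, $q$ can be taken proportional to $N$.

A flash of the probe is described by the scattered field of Ref. [2]. For an occupation pattern $n$, with projector $\Pi_n$, the collected light is in a coherent state $|\alpha_n\rangle$. The flash is the isometry

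$$
\Phi=\sum_n\Pi_n\otimes|\alpha_n\rangle|\chi_n\rangle,\qquad \alpha_n(X)=\sqrt{\mathcal N}\sum_x n_xF(X-x). \tag{3}
$$

The arbitrary unit vectors $|\chi_n\rangle$ account for uncollected light and light shifts. The amplitude point spread function is $F(X)=\sigma^{-D/2}F_1(X/\sigma)$, with $F_1$ real and $\|F_1\|_2=1$. We assume that the Fourier transform $\hat F_1(\xi)$ is bounded, vanishes for $|\xi|>1$, and is bounded away from zero for $|\xi|\le1/2$. The Airy amplitude of Ref. [2] has these properties.

The image is recorded against a reference beam, as in phase-contrast imaging. For each real filter $g$, this gives a Gaussian outcome $Y(g)$ with mean $\int g\alpha_n$ and variance $\|g\|_2^2/4$.

A *cycle* consists of a flash, evolution under $H$ for a time $\tau$, and a second flash. We write $\theta=J\tau$. As in Ref. [2], the atoms stay in the lowest band and do not tunnel during a flash. The measurement consists of $K$ cycles and one last flash.

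The cost is the dose $\mathcal N_{\rm tot}=(2K+1)\mathcal N$, the mean number of photons collected from an isolated atom. Constructive interference raises the actual number per atom by at most a factor $Cq\sigma^D$. Throughout, $C$ and $c$ denote positive constants that depend only on $D$, $F_1$ and the integer $k$ below.

*Polynomial bound on the photon number.—* Our main result is the following.

**Theorem.** Fix an integer $k\ge2$. Let $\sigma\ge1$, $0<\epsilon\le1/2$ and $\ell=\ln(2q\sigma/\epsilon)$. There are parameters $\theta,K,\mathcal N$ and a reconstruction rule with dose

$$
\mathcal N_{\rm tot}\le C\,q^{12}\,\sigma^{4k+2D\frac{k+1}{k-1}}\,\epsilon^{-1/(k-1)}\,\ell^{C} \tag{4}
$$

such that the following hold for every lattice size, every $V$ obeying Eq. (2), every initial state and every site $m$.

1. With probability at least $1-\epsilon$, the reported final occupation agrees with a projective measurement of $n_m$ made after the last flash.
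2. If $n_m$ initially has a definite value, the reported initial occupation equals it with probability at least $1-\epsilon$. For a general state, the distribution of this report is within $\sqrt\epsilon$ of the Born distribution in total variation.

If the uncollected light resolves the lattice, meaning that $\langle\chi_n|\chi_{n'}\rangle=0$ for $n\neq n'$, the same conclusions hold with

$$
\mathcal N_{\rm tot}\le C\,q^8\,\sigma^{2D+4}\,\epsilon^{-1}\,\ell^C. \tag{5}
$$

For $k=2$ the power of $\sigma$ in Eq. (4) is $6D+8$. The proof is given in the Supplemental Materials.

The theorem has three further consequences.

- **Collapse.** Replacing $\epsilon$ by $\epsilon/N_{\rm L}$ makes the whole reported pattern correct with probability at least $1-\epsilon$. A single-component gas then collapses into the reported Fock state with mean fidelity at least $1-\epsilon$. Up to logarithms, this multiplies the dose in Eq. (4) by $N_{\rm L}^{1/(k-1)}$.
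- **Tracking.** The initial state is arbitrary, so the rule can be applied to the latest $K$ cycles of a run of any length. It follows the gas in real time at single-site resolution.
- **Computation.** Given the filtered images, the rule uses a number of operations per site that is polynomial in $\sigma$, $q$ and $1/\epsilon$.

*Principle of the reconstruction.—* The rule has three steps.

First, we locate the hops near $m$. Suppose that at most $k$ hops occur there during a cycle. Two different outcomes of such a cycle differ in some spatial moment of order at most $2k$. These moments are integers, and a dose of order $\sigma^{4k}$, up to logarithms, measures them exactly. The unknown background cancels between the two images.

Second, we control the quantum coherence. The amplitude for more than $k$ nearby hops is of order $\theta^{k+1}$ in every state. Up to an error of this order, a cycle therefore acts as an ideal site-resolved measurement of the *changes* of the occupations. The errors of different cycles may add coherently. About $\theta^{-2}$ cycles are needed, so the total error is of order $\theta^{k-1}$. This is why Eq. (4) requires $k\geq2$.

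Third, we convert changes into occupations. The identity

$$
h_{yx}h_{xy}-h_{xy}h_{yx}=n_x-n_y \tag{6}
$$

implies that the mean current across a bond in one cycle is $\theta^2(n_x-n_y)$, to leading order and for any $V$. This form of Fick's law gives all the integer differences $n_x-n_y$ near $m$. The local mean density, which the lens does resolve, gives $n_m$ itself.

*Comparison with a frozen lattice.—* Without tunneling, no choice of detector or algorithm gives a polynomial cost. Let $J=0$, and let the sites be independently empty or singly occupied with probability $1/2$. As $N_{\rm L}\to\infty$, a mean error per site of at most $0.1$ requires

$$
\ln\mathcal N_{\rm tot}\ge0.36\,\kappa_D\sigma^D-D\ln\sigma-C,\qquad \kappa_1=\pi,\quad\kappa_2=4\pi. \tag{7}
$$

This is a standard capacity argument, which we include for completeness. It covers every measurement of the collected light, including the photon counting of Ref. [2]. For fermions, the theorem recovers the same initial configurations, with the same accuracy, at polynomial dose. The exponential gain is thus due to tunneling and not to the change of detector.

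*Experimental situations.—* The scheme needs no structured illumination, internal-state control or addressing. Tunneling can be suspended during the flashes by deepening the lattice.

There are two main limitations. First, the measurement is not quantum nondemolition. The atoms survive and their motion is recorded, but they do move, and the flashes slow and dephase that motion. Second, the result is asymptotic. The exponents in Eqs. (4) and (5) are large, and we do not claim that they are optimal or that they give an advantage at present resolutions. As in Ref. [2], recoil heating must be removed by cooling.

Quantum statistics enters the bound only through $q$. The exclusion principle keeps $q$ bounded, so the dose for fermions does not grow with the size of the gas. For ordinary bosons our bound grows polynomially with $N$.

*Conclusion.—* We have proved that a lattice gas can be read and tracked site by site, arbitrarily far below the diffraction limit, with polynomially many photons per atom. The exponential cost of static imaging disappears once the atoms are allowed to tunnel between images. The optimal exponent, and an extension to continuous illumination, remain open.

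## References

[1] W. S. Bakr *et al.*, Nature **462**, 74 (2009); J. F. Sherson *et al.*, Nature **467**, 68 (2010).

[2] Y. Ashida and M. Ueda, Phys. Rev. Lett. **115**, 095301 (2015), arXiv:1409.8399.

[3] A. Alberti *et al.*, New J. Phys. **18**, 053010 (2016).

[4] A. La Rooij, C. Ulm, E. Haller, and S. Kuhr, New J. Phys. **25**, 083036 (2023).

[5] A. Impertro *et al.*, Commun. Phys. **6**, 166 (2023).

[6] M. Cheneau and F. Goudail, arXiv:2601.19396.

[7] M. McDonald *et al.*, Phys. Rev. X **9**, 021001 (2019); S. Subhankar *et al.*, Phys. Rev. X **9**, 021002 (2019).

[8] D. Yang *et al.*, Phys. Rev. Lett. **120**, 133601 (2018).

[9] L. Asteria *et al.*, Nature **599**, 571 (2021).

[10] M. P. Gordon, T. Ha, and P. R. Selvin, Proc. Natl. Acad. Sci. USA **101**, 6462 (2004); D. T. Burnette *et al.*, *ibid.* **108**, 21081 (2011).

[11] C. Errico *et al.*, Nature **527**, 499 (2015).

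[12] S. Keßler *et al.*, Phys. Rev. A **85**, 011605 (2012).

[13] F. Barratt *et al.*, Phys. Rev. Lett. **129**, 200602 (2022).

[14] Y. Ashida and M. Ueda, Phys. Rev. A **95**, 022124 (2017).

[15] D. A. Freedman, Ann. Probab. **3**, 100 (1975).

[16] C. H. Bennett, E. Bernstein, G. Brassard, and U. Vazirani, SIAM J. Comput. **26**, 1510 (1997).

[17] A. S. Holevo, Probl. Inf. Transm. **9**, 177 (1973).

[18] E. E. Tyrtyshnikov, Linear Algebra Appl. **232**, 1 (1996).

---

# Supplemental Materials

We place the origin at the site $m$ and write $|x|$ for the maximum norm of a position. Until the parameters are chosen, $k\ge1$ is arbitrary. The large constants $A_1,A_2,A_3$ are fixed in that order.

### Construction of the filters

Set $w=A_1\sigma\ell^2$. Let $B$ and $B^+$ be the sets of lattice sites with $|x|\le w$ and $|x|\le(8k+4)w$, respectively. Both are boxes with at most $Cw^D$ sites.

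Choose $\psi$ whose Fourier transform is even, nonnegative, supported in the ball of radius $1/4$, and equal to one near the origin. Taking this cutoff in the Gevrey class of order two gives the standard bound $|\psi(X)|\le Ce^{-c\sqrt{|X|}}$. Convolution with $\psi_\sigma(X)=\sigma^{-D}\psi(X/\sigma)$ leaves every polynomial unchanged. Define

$$
f_0(X)=\frac{\psi(X/\sigma)^2}{\psi(0)^2},\qquad f_{r\nu}=\big(X^\nu\,\mathbf 1_{|X|\le2rw}\big)*\psi_\sigma . \tag{S1}
$$

Here $r=1,\dots,4k+1$, and $X^\nu$ runs over the monomials of degree at most $2k$. There are at most $C$ such functions. For large $A_1$ they satisfy

$$
\begin{aligned}
|f_{r\nu}(x)-x^\nu|&\le 1/(8k) &&\text{if } |x|\le(2r-1)w,\\
|f_{r\nu}(x)|&\le 1/(8k) &&\text{if } |x|\ge(2r+1)w,
\end{aligned} \tag{S2}
$$

$$
q\sum_{x\notin B^+}|f_{r\nu}(x)|\le\frac1{16},\qquad q\sum_{x\notin B}f_0(x)\le\frac1{16}. \tag{S3}
$$

Indeed, each left-hand side involves $\psi_\sigma$ only at distances of at least $w$. It is therefore at most $Cqw^{2k+D}e^{-c\sqrt{w/\sigma}}$, with constants independent of $A_1$. Since $\sqrt{w/\sigma}=\sqrt{A_1}\,\ell$, this can be made as small as required, uniformly in $q$, $\sigma$ and $\epsilon$.

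Each function $f$ in Eq. (S1) has Fourier support in $|\xi|\le1/(2\sigma)$, where $|\hat F|\ge c\sigma^{D/2}$. Division in Fourier space gives a real filter $g_f$ with

$$
\int g_f(X)F(X-x)\,dX=f(x),\qquad \|g_f\|_2^2\le C\sigma^{-D}\|f\|_2^2\le C\sigma^{-D}w^{4k+D}.
$$

For a pattern $n$, the outcome $y_f=Y(g_f)/\sqrt{\mathcal N}$ is Gaussian with mean $\sum_xf(x)n_x$. We call a flash *accurate* if every $y_f$ is within $1/16$ of its mean. With

$$
\mathcal N=A_3\,\ell\,w^{4k+D}\sigma^{-D} \tag{S4}
$$

and $A_3$ large, a flash is inaccurate with probability at most $p=e^{-cA_3\ell}$, for every $n$.

### Identification of a few hops

Let $\mathcal E$ be the set of changes of $(n_x)_{x\in B^+}$ produced by at most $k$ nearest-neighbor hops. It has at most $Cw^{Dk}$ elements.

**Lemma 1.** If $e,e'\in\mathcal E$ differ on $B$, then $\big|\sum_{x\in B^+}f_{r\nu}(x)(e_x-e'_x)\big|\ge1/2$ for some $r$ and $\nu$.

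*Proof.* The difference $e-e'$ is the restriction to $B^+$ of a sum of at most $2k$ hops. These have at most $4k$ endpoints. One of the $4k+1$ disjoint shells $(2r-1)w<|x|\le(2r+1)w$ therefore contains no endpoint. Each hop lies wholly inside or wholly outside that shell.

Let the inner hops go from $v_i$ to $u_i$, with $i=1,\dots,s$ and $s\le2k$. Their sum agrees with $e-e'$ on $B$, so the multisets $\{u_i\}$ and $\{v_i\}$ differ.

Suppose that $\sum_i(u_i^\nu-v_i^\nu)=0$ for all monomials of degree at most $s$. Take a linear form $\lambda$ that is injective on these points. The first $s$ power sums of $\{\lambda(u_i)\}$ and $\{\lambda(v_i)\}$ then agree. By Newton's identities the multisets coincide, which is a contradiction.

Hence some $\sum_i(u_i^\nu-v_i^\nu)$ is a nonzero integer. By Eq. (S2), the sum in the lemma differs from this integer by at most $4k/(8k)=1/2$. ∎

Let $y$ and $y'$ be the outcomes of the two flashes of a cycle. The observer chooses $e\in\mathcal E$ to minimize

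$$
\max_{r,\nu}\Big|y'_{f_{r\nu}}-y_{f_{r\nu}}-\sum_{x\in B^+}f_{r\nu}(x)e_x\Big| \tag{S5}
$$

and records the restriction of $e$ to $B$.

Suppose that both flashes are accurate and that the true change on $B^+$ belongs to $\mathcal E$. By Eq. (S3), the true change has residual at most $3/16$, and so does the minimizer. Their filtered sums then differ by at most $3/8$. By Lemma 1, the record is correct on $B$, whatever happens outside $B^+$.

### Reduction of a cycle to an ideal measurement

We keep the light of each flash as a quantum register. The registers are not used again, so their measurement can be deferred. With $U=e^{-iH\tau}$, a cycle is the isometry $T=\Phi_2U\Phi_1$, where the subscripts label the two registers.

Let $P_e$ be the projector on the light corresponding to the record $e$. Let $\Pi^B_a$ project onto the occupation pattern $a$ on $B$. For an operator $S$ from the atoms to the atoms and light, set $S_e=\sum_a\Pi^B_{a+e}S\,\Pi^B_a$ and define

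$$
\mathcal W[S]=\sum_eP_eS\otimes|e\rangle,\qquad \mathcal W^0[S]=\sum_eS_e\otimes|e\rangle . \tag{S6}
$$

Thus $\mathcal W[T]$ is the real cycle together with its record. In the ideal cycle $\mathcal W^0[T]$, the record is the exact change on $B$.

We have $\mathcal W[S]^\dagger\mathcal W[S]=S^\dagger S$. Also, $\mathcal W^0[S]^\dagger\mathcal W^0[S]$ is the average of $e^{i\phi\cdot n}S^\dagger S\,e^{-i\phi\cdot n}$ over independent uniform phases $\phi_x$, $x\in B$. Hence neither linear map increases the operator norm, and both send isometries to isometries.

**Lemma 2.** $\ \|\mathcal W[T]-\mathcal W^0[T]\|\le\delta:=C(q\theta w^D)^{k+1}+4\sqrt p$.

*Proof.* Write $H=H_1+H_2$, where $H_1$ contains the hopping terms on bonds that touch $B^+$. Then $\|H_1\|\le CJqw^D$, and $H_2$ conserves each $n_x$ with $x\in B^+$.

Iterating Duhamel's formula gives $U=U_k+R$. Here $U_k$ contains the terms of order at most $k$ in $H_1$, and

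$$
R=(-i)^{k+1}\!\!\int_{0<t_1<\dots<t_{k+1}<\tau}\!\! e^{-iH(\tau-t_{k+1})}H_1e^{-iH_2(t_{k+1}-t_k)}H_1\cdots H_1e^{-iH_2t_1}\,dt_1\cdots dt_{k+1}. \tag{S7}
$$

Thus $\|R\|\le(\tau\|H_1\|)^{k+1}$. The operator $U_k$ connects only patterns whose difference on $B^+$ lies in $\mathcal E$.

Let $G_n$ project the light onto outcomes that are accurate for $n$, and put $\tilde\Phi=\sum_n\Pi_n\otimes G_n|\alpha_n\rangle|\chi_n\rangle$. The $\Pi_n$ are orthogonal, so $\|\tilde\Phi\|\le1$ and $\|\Phi-\tilde\Phi\|\le\sqrt p$. Now decompose

$$
T=\tilde\Phi_2U_k\tilde\Phi_1+\tilde\Phi_2R\,\tilde\Phi_1+\big(T-\tilde\Phi_2U\tilde\Phi_1\big). \tag{S8}
$$

In every component of the first term, both flashes are accurate and the change on $B^+$ lies in $\mathcal E$. The record is therefore the exact change on $B$, and $\mathcal W$ and $\mathcal W^0$ agree on this term. The other two terms have total norm at most $\|R\|+2\sqrt p$. Applying each of the two maps to them gives the bound. ∎

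### Derivation of the mean current

For a bond $xy$, set $I_{xy}=+1$ if $(n_x,n_y)$ changes by $(-1,+1)$ during a cycle. Set $I_{xy}=-1$ if it changes by $(+1,-1)$, and $I_{xy}=0$ otherwise.

**Lemma 3.** Let $q\theta\le1$. In any state in which $n_x$ and $n_y$ have definite values,

$$
\big|\mathbb E\,I_{xy}-\theta^2(n_x-n_y)\big|\le Cq^3\theta^3,\qquad \mathbb E\,I_{xy}^2\le Cq^2\theta^2 . \tag{S9}
$$

*Proof.* The flashes conserve the occupations, so it suffices to study $U$ acting on such a state $|\Psi\rangle$, possibly entangled with the light.

Use Eq. (S7) with $k=1$, now letting $H_1$ contain only the bonds that touch $x$ or $y$. The remainder has norm at most $Cq^2\theta^2$. Up to first order, the only term that produces the change $(-1,+1)$ is

$$
iJ\int_0^\tau e^{-iH_2(\tau-t)}h_{xy}e^{-iH_2t}\,dt .
$$

The hopping terms in $H_2$ commute with $h_{xy}$, so $\|[H_2,h_{xy}]\|\le q^2J$ by Eq. (2). The displayed term therefore differs from $i\theta e^{-iH_2\tau}h_{xy}$ by at most $q^2\theta^2/2$ in norm. It follows that

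$$
\Pr(I_{xy}=+1)=\theta^2\langle\Psi|h_{yx}h_{xy}|\Psi\rangle+O(q^3\theta^3).
$$

Exchanging $x$ and $y$ gives $\Pr(I_{xy}=-1)$. The difference of the two probabilities, together with Eq. (6), gives the first bound. Their sum gives the second. ∎

### Reconstruction of the occupations

Consider $K$ ideal cycles, the last flash, and then a projective measurement of all occupations.

We have $T_e\Pi^B_a=\Pi^B_{a+e}T_e$. The records and the final pattern therefore single out one initial pattern on $B$. Measuring that pattern at the start leaves the joint distribution of all the other outcomes unchanged, and we may assume that this has been done.

The initial pattern $n_x(0)$ then has the Born distribution. After $t$ cycles the occupations on $B$ have the definite values

$$
n_x(t)=n_x(0)+E_x(t),
$$

where $E_x(t)$ is the sum of the first $t$ records at $x$. Lemma 3 applies to each cycle, conditionally on the past.

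For each bond in $B$, the observer computes from the records

$$
\Delta_{xy}=\frac1K\sum_{t=1}^K\Big[\theta^{-2}I_{xy}(t)-E_x(t-1)+E_y(t-1)\Big]. \tag{S10}
$$

By Lemma 3,

$$
\Delta_{xy}=n_x(0)-n_y(0)+\frac{M}{K\theta^2}+O(q^3\theta).
$$

Here $M$ is a martingale with increments bounded by $2$ and total conditional variance at most $Cq^2\theta^2K$. We will choose $\theta$ so that the last term is less than $1/4$ in magnitude.

Freedman's inequality [15] states that a martingale with increments bounded by $b$ and total conditional variance at most $v$ obeys $\Pr(|M|\ge u)\le2\exp[-u^2/(2v+2bu)]$. Taking $u=K\theta^2/4$, we find that rounding $\Delta_{xy}$ gives the wrong integer with probability at most $2e^{-cK\theta^2/q^2}$. We set

$$
K=\lceil A_2\,q^2\ell/\theta^2\rceil . \tag{S11}
$$

For large $A_2$, all the bonds in $B$ are then correct, except with probability $\epsilon/8$.

Since $B$ is connected, summing along paths gives $d_x=n_x(0)-n_m(0)$ for all $x\in B$. From the last flash, the observer forms

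$$
\frac{y_{f_0}-\sum_{x\in B}f_0(x)\,[d_x+E_x(K)]}{\sum_{x\in B}f_0(x)} . \tag{S12}
$$

The denominator is at least $f_0(0)=1$. If the flash is accurate, Eq. (S3) shows that this ratio is within $1/8$ of $n_m(0)$. The observer reports its nearest integer as the initial occupation, and adds $E_m(K)$ to obtain the final one.

For $p\le\epsilon/8$, both reports are correct in the ideal process with probability at least $1-\epsilon/4$. The rule requires $K$ searches over $\mathcal E$ and elementary sums, which gives the stated computing cost.

### Proof of the theorem

#### General case

Let $k\ge2$ and choose

$$
\theta=c\,q^{-5}\,w^{-D\frac{k+1}{k-1}}\,(\sqrt\epsilon/\ell)^{1/(k-1)} . \tag{S13}
$$

For small $c$, the product $q^3\theta$ is as small as required above. Moreover, since $k+3\le5(k-1)$,

$$
CK(q\theta w^D)^{k+1}\le C'\ell\,q^{k+3}\,\theta^{k-1}w^{D(k+1)}\le\sqrt\epsilon/4 .
$$

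We have $\ln K\le C\ell$. We can therefore choose $A_3$ last, so that $4K\sqrt p\le\sqrt\epsilon/4$ and $p\le\epsilon/8$. This gives $K\delta\le\sqrt\epsilon/2$.

Now replace the real cycles by ideal ones, one at a time, as in the hybrid argument of Ref. [16]. All the factors are isometries. By Lemma 2, the final vectors of the two processes differ in norm by at most $K\delta$, for any purified initial state. For any event it follows that

$$
\sqrt{\Pr\nolimits_{\rm real}}\le\sqrt{\Pr\nolimits_{\rm ideal}}+\sqrt\epsilon/2 .
$$

The failure events in statements 1 and 2 have ideal probability at most $\epsilon/4$. Their real probability is therefore at most $\epsilon$.

The outcome distributions of the two processes differ by at most $K\delta$ in total variation. The reported initial occupation is thus within $\sqrt\epsilon/2+\epsilon/4\le\sqrt\epsilon$ of the Born distribution.

Finally, Eqs. (S4), (S11) and (S13) give

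$$
K\le Cq^{12}w^{2D\frac{k+1}{k-1}}\epsilon^{-1/(k-1)}\ell^C,\qquad \mathcal N\le C\sigma^{4k}\ell^C .
$$

Their product proves Eq. (4). ∎

#### Uncollected light that resolves the lattice

Each flash now acts as a projective measurement of $n$ with a hidden outcome. There is a classical trajectory, and the reconstruction above applies to its true changes. It remains to bound the probability that some record differs from the true change. We take $k=1$.

Condition on the pattern at the start of a cycle, and let $|\Psi\rangle$ be the corresponding state. By Eq. (S8), the record is wrong with probability at most $(\|R\Psi\|+2\sqrt p)^2$.

To bound $\|R\Psi\|$, expand the two factors $H_1$ in Eq. (S7) into directed hops. Each pair of hops contributes a vector of norm at most $J^2q^2$. Because $|\Psi\rangle$ has definite occupations, pairs with different net changes on $B^+$ contribute orthogonal vectors. The pairs can be counted as follows.

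- A zero net change arises from at most $Cw^D$ pairs, since the two hops must share a site.
- A given nonzero change arises from at most $C$ pairs, since each hop must touch its support or share a site with a hop that does.
- There are at most $Cw^{2D}$ different changes.

Hence $\|R\Psi\|\le Cq^2\theta^2w^D$. A union bound shows that all $K$ records are correct, except with probability

$$
CK\big(q^4\theta^4w^{2D}+p\big)\le C'q^6\theta^2w^{2D}\ell+CKp .
$$

Choose $\theta^2=c\,\epsilon/(q^6w^{2D}\ell)$, and then choose $A_3$ large. This probability is then at most $\epsilon/2$, and $q^3\theta$ is small. The total error is at most $3\epsilon/4$, which proves statements 1 and 2.

Here $K\le Cq^8w^{2D}\ell^2/\epsilon$ and $\mathcal N\le C\sigma^4\ell^C$. Their product proves Eq. (5). ∎

### Derivation of the bound for a frozen lattice

For $J=0$, beam splitters combine all the flashes into one coherent state of the form (3), with dose $\mathcal N_{\rm tot}$. We subtract its ensemble-averaged amplitude by a displacement.

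The nonzero eigenvalues of the one-photon correlation matrix of the averaged state are then those of $\mathcal N_{\rm tot}\Gamma/4$, where

$$
\Gamma_{xy}=\int F(X-x)F(X-y)\,dX .
$$

A mode with mean photon number $u$ has entropy at most $\gamma(u)=(1+u)\ln(1+u)-u\ln u$, and $\gamma(u)\le1+\ln(1+u)$. The Holevo bound [17] limits the accessible information by the entropy of the averaged state. By subadditivity, this entropy is at most ${\rm Tr}\,\gamma(\mathcal N_{\rm tot}\Gamma/4)$.

The matrix $\Gamma$ is Toeplitz. For $\sigma\ge1$ its symbol is $|\hat F|^2\le C\sigma^D$, which vanishes outside a fraction $1/(\kappa_D\sigma^D)$ of the Brillouin zone. By Szegő's theorem [18], the trace per site of a continuous function of $\Gamma$ converges to the zone average of that function of the symbol, as all sides of the lattice grow. The information per site is therefore asymptotically at most

$$
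\frac{1+\ln(1+C\sigma^D\mathcal N_{\rm tot})}{\kappa_D\sigma^D}. \tag{S14}
$$

By Fano's inequality, a mean error of at most $0.1$ requires at least $\ln2+0.1\ln0.1+0.9\ln0.9>0.36$ nats per site. Comparing this with Eq. (S14) gives Eq. (7). ∎
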